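# Symmetric algebras stably equivalent to Brauer graph algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li, Liu and Xing proved that a basic symmetric algebra without semisimple summands which is stably equivalent to a Brauer graph algebra is itself a Brauer graph algebra. We give a short direct proof, uniform in the characteristic and in the Brauer graph. We transport Green's periodic resolutions through the equivalence. A dimension count then shows that their differentials give a special biserial presentation of the second algebra. The theory of stably biserial algebras is not used.

## 1. Introduction

Throughout, $k$ is an algebraically closed field, algebras and left modules are finite-dimensional, and Brauer graphs are connected. A stable equivalence is a $k$-linear equivalence of stable module categories.

**Theorem 1** (Chen–Li–Liu–Xing [CLLX, Theorem 1.1]). *Let $A$ be a Brauer graph algebra, and let $B$ be a basic symmetric algebra without semisimple summands. If $A$ and $B$ are stably equivalent, then $B$ is a Brauer graph algebra.*

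Stable equivalences of Morita type preserve symmetry [L, Corollary 2.4], so for them the hypothesis that $B$ is symmetric can be dropped. Theorem 1 also implies closure under derived equivalence, first proved by Antipov and Zvonareva [AZ2].

**Previous work.** Pogorzały [P] claimed that self-injective special biserial algebras are closed under stable equivalence, but Ariki, Iijima and Park [AIP] found a counterexample to a step of his argument. Antipov and Zvonareva [AZ1] then proved three results.

- Apart from the case of radical square zero, an algebra stably equivalent to a self-injective special biserial algebra lies in the larger class of *stably biserial* algebras.
- The two algebras have the same number of nonprojective simple modules.
- A symmetric stably biserial algebra arises from a Brauer graph algebra by deforming some relations $\alpha^2=0$. The deformation can be removed if $\operatorname{char}k\ne2$.

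The proof in [CLLX], the only previous proof of Theorem 1 that we know, starts from these three results and excludes deformed loops in characteristic 2. It uses exceptional bands, the correspondence between faces and tubes, stable Grothendieck groups, generic modules and Ziegler spectra. A second proof of the weaker statement for equivalences of Morita type, using invariants of such equivalences, is given in [LCLX, Appendix].

**What is new.** Our proof uses none of these results or tools. The arrows of $A$ are the differentials in certain periodic projective resolutions. We move the resolved modules to $B$ and take the differentials in *their* resolutions as the arrows of $B$. The required zero relations then hold because $d^2=0$, so deformed loops never arise. A criterion (Lemma 2) shows that these elements generate the radical of $B$.

The proof also shows that $A$ and $B$ have equally many simple modules. Section 6, which is not needed for Theorem 1, extends it to the closure statement for self-injective special biserial algebras claimed by Pogorzały.

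**Credit for the ingredients.** The periodic resolutions are due to Green [G] and, for Brauer graphs, Roggenkamp [R]. Lemma 3(a) is a summed form of an estimate of Antipov [A]. Lemma 3(b) rests on the Gelfand–Ponomarev ordering of strings [GP]. A version of it, and the observation on simple modules in Step 2 below, appear in [AZ1, §3], following [P]. All of these are proved here.

## 2. Standard facts

Paths are composed from right to left. An arrow $a$ runs from $s(a)$ to $t(a)$, and $D=\operatorname{Hom}_k(-,k)$. An algebra is *special biserial* if it has a presentation $kQ/I$, with $I$ admissible, such that:

- at most two arrows start, and at most two end, at each vertex;
- for each arrow $a$, at most one arrow $b$ has $ba\ne0$, and at most one arrow $c$ has $ac\ne0$.

We quote three classical results, all also used in [CLLX].

**(F1)** [R], [S, Theorem 1.1]. The Brauer graph algebras are exactly the connected symmetric special biserial algebras other than $k$.

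**(F2)** [WW], [BR]. Over a self-injective special biserial algebra, every indecomposable nonprojective module is killed by the socle of the algebra and is a string module or a band module.

A *string module* $Y$ has a basis $y_0,\dots,y_n$ of *nodes*, each lying in some $e_iY$. Consecutive nodes are joined by one directed edge, labelled by an arrow. Edges with the same label have distinct sources and distinct targets. An arrow $a$ sends a node $y$ to $z$ if there is an edge $y\xrightarrow{a}z$, and to $0$ if no $a$-edge leaves $y$.

A *band module* is described in the same way by a cycle instead of a line, with a copy of $k^r$ at each node and an isomorphism on each edge. Band modules satisfy $\tau Y\cong Y$. If one exists, there are infinitely many up to isomorphism.

**(F3)** [ARS, Chapter IV]. Over a self-injective algebra there are the natural Auslander–Reiten isomorphisms
$$\operatorname{Ext}^1(X,Y)\cong D\underline{\operatorname{Hom}}(Y,\tau X)\cong D\underline{\operatorname{Hom}}(\tau^{-1}Y,X).$$
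Over a symmetric algebra, $\tau\cong\Omega^2$.

In the symmetric case it follows that
$$\underline{\operatorname{Hom}}(-,\Omega X)\cong\operatorname{Ext}^1(-,\tau X)\cong D\underline{\operatorname{Hom}}(X,-).$$
By Yoneda's lemma, a stable equivalence between symmetric algebras therefore commutes with $\Omega$ and $\tau$ on objects.

Finally, if $N$ is indecomposable nonprojective and $S$ is simple, then
$$\underline{\operatorname{Hom}}(N,S)=\operatorname{Hom}(N,S).\tag{1}$$
Indeed, a nonzero map $N\to S$ factoring through a projective would lift to a surjection from $N$ onto the projective cover of $S$, and this surjection would split.

## 3. A criterion for being special biserial

Let $\Lambda$ be a basic self-injective algebra with radical $J$. Fix a complete set $E$ of primitive orthogonal idempotents. Let $H$ be a finite set with a permutation $a\mapsto a^+$, whose inverse we write $a\mapsto a^-$.

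**Definition.** A *walk* in $\Lambda$ consists of idempotents $\varepsilon_a\in E$ and elements $x_a\in\varepsilon_{a^+}J\varepsilon_a$, for $a\in H$, such that:

1. each element of $E$ equals $\varepsilon_a$ for exactly two indices $a$;
2. for every $a$, the following sequence of right multiplications is exact:
$$\Lambda\varepsilon_{a^+}\xrightarrow{\ \cdot x_a\ }\Lambda\varepsilon_a\xrightarrow{\ \cdot x_{a^-}\ }\Lambda\varepsilon_{a^-}.$$

The *modules of the walk* are $X_a=\Lambda\varepsilon_a/\Lambda x_a$.

**Lemma 1.** *Given a walk, there are isomorphisms, natural in the module $Y$,*
$$\underline{\operatorname{Hom}}(X_a,Y)\cong\{y\in\varepsilon_aY: x_ay=0\}\,/\,x_{a^-}Y.\tag{2}$$
*Consequently,*
$$\sum_{a\in H}\dim\underline{\operatorname{Hom}}(X_a,Y)=2\Big(\dim Y-\sum_{a\in H}\dim x_aY\Big).\tag{3}$$

*Proof.* A map $X_a\to Y$ is the same as an element $y\in\varepsilon_aY$ killed by $x_a$. By exactness, $\varepsilon_a\mapsto x_{a^-}$ embeds $X_a$ in $\Lambda\varepsilon_{a^-}$. Since projectives are injective, a map $X_a\to Y$ factors through a projective exactly when it extends along this embedding, that is, when $y\in x_{a^-}Y$. This proves (2).

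The right side of (2) has dimension $\dim\varepsilon_aY-\dim x_aY-\dim x_{a^-}Y$. Summing over $a$ gives (3). ∎

**Lemma 2.** *Suppose that $\Lambda$ has a walk with $\sum_a\dim\underline{\operatorname{Hom}}(X_a,Y)\le2$ for every indecomposable module $Y$. Then $\Lambda$ is special biserial.*

*Proof.* The subspace $I=J^2+\sum_a kx_a$ of $J$ is an ideal, because $\Lambda$ is spanned by $E$ and $J$. Suppose $I\ne J$. Then $\Lambda/I$ is not semisimple, so it has a nonsplit extension $Y$ of one simple module by another. As a $\Lambda$-module, $Y$ is indecomposable, has dimension 2, and is killed by every $x_a$. The sum in (3) is then 4, contrary to the hypothesis.

Hence the $x_a$ span $J/J^2$. Choose a subfamily that gives a basis of $J/J^2$. By Gabriel's construction, its members are the arrows of an admissible presentation of $\Lambda$, with $x_a$ running from $\varepsilon_a$ to $\varepsilon_{a^+}$.

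In the full family $(x_a)_{a\in H}$, two members start and two end at each vertex. One of the two that can follow $x_a$ is $x_{a^+}$, and $x_{a^+}x_a=0$. One of the two that can precede $x_a$ is $x_{a^-}$, and $x_ax_{a^-}=0$. So the chosen subfamily satisfies both special biserial conditions. ∎

## 4. The walk of a Brauer graph algebra

We use the standard presentation of a Brauer graph algebra $A$ with one arrow for every half-edge; see, for example, [AZ2, §2]. In its quiver, exactly two arrows start and exactly two end at each vertex.

The cyclic orderings give a permutation $g$ of the arrows with $s(g(a))=t(a)$. Its orbits correspond to the vertices of the Brauer graph. Let $\ell(a)$ be the size of the orbit of $a$ times the multiplicity of that vertex, and put $c_a=g^{\ell(a)-1}(a)\cdots g(a)a$.

Let $a^+$ be the arrow other than $g(a)$ that starts at $t(a)$. Then $a\mapsto a^+$ is a permutation, and the relations of $A$ are
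$$a^+a=0,\qquad c_a=c_b\quad\text{whenever }s(a)=s(b).$$
Truncated vertices give loops with $\ell(a)=1$, which are usually omitted as redundant generators. We keep them. They lie in the socle, so they label no edges in the modules of (F2).

If $a,b$ are the two arrows starting at $i$, then the initial subpaths of $c_a$ and $c_b$ form a basis of $Ae_i$, with $e_i$ and $c_a=c_b$ each counted once. Thus
$$\dim Aa=\ell(a),\qquad \dim Ae_{t(a)}=\ell(a)+\ell(a^+).$$
Right multiplication by $a$ maps $Ae_{t(a)}$ onto $Aa$ and kills $Aa^+$. By dimension, its kernel is exactly $Aa^+$.

So **the arrows form a walk** in $A$, with $\varepsilon_a=e_{s(a)}$ and $x_a=a$. Its modules $M_a=Ae_{s(a)}/Aa$ are indecomposable and nonprojective, and
$$\Omega M_a=Aa\cong M_{a^+}.$$

**Lemma 3.**

(a) *The sum $\sum_a\dim\underline{\operatorname{Hom}}(M_a,Y)$ is $2$ if $Y$ is a nonprojective string module, and $0$ if $Y$ is a band module.*

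(b) *Let $Y_1,\dots,Y_n$ be string modules with $\underline{\operatorname{End}}(Y_i)=k$ and $\underline{\operatorname{Hom}}(Y_i,Y_j)=0$ for $i\ne j$. Then $\sum_i\dim\underline{\operatorname{Hom}}(M_a,Y_i)\le1$ for every arrow $a$.*

*Proof.* (a) For a string module, $\dim Y$ counts the nodes and $\sum_a\dim aY$ counts the edges. For a band module, both counts are multiplied by $r$. A line has one more node than it has edges, and a cycle has equally many of each. Now apply (3).

(b) Give each node $y\in e_vY$ of a string module two *sides*, one for each arrow $b$ starting at $v$. An outgoing edge labelled $b$, or an incoming edge labelled $b^-$, is attached on side $b$. Every edge at $y$ is attached on exactly one side. Since $bb^-=0$, each side carries at most one edge.

Call $y$ an *$a$-end* if it lies at $s(a)$ and its side $a$ is vacant. By (2), the $a$-ends of $Y$ give a basis of $\underline{\operatorname{Hom}}(M_a,Y)$.

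*Claim. If $y\in Y$ and $z\in Z$ are $a$-ends of string modules, then some homomorphism $Y\to Z$ sends $y$ to $z$, or some homomorphism $Z\to Y$ sends $z$ to $y$.*

Number the nodes from these ends, as $y=y_0,y_1,\dots$ and $z=z_0,z_1,\dots$. Let $m\ge0$ be maximal such that the first $m$ edges of the two strings agree in label and direction.

The nodes $y_m$ and $z_m$ lie at the same vertex, and the same side of each is unavailable for a further edge. This is the side carrying the $m$-th edge, or the vacant side $a$ if $m=0$. Let $b$ be the other side. Each string either stops, continues with an outgoing $b$-edge, or continues with an incoming $b^-$-edge. By maximality, they do not both continue in the same way. After interchanging $Y$ and $Z$ if necessary, we may therefore assume that

- $Y$ stops at $y_m$ or continues with $y_m\to y_{m+1}$, and
- $Z$ stops at $z_m$ or continues with $z_m\leftarrow z_{m+1}$.

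The common initial string is then a quotient of $Y$ and a submodule of $Z$. The composite map $Y\to Z$ sends $y_0$ to $z_0$, which proves the claim.

Suppose now that the sum in (b) is at least 2. Then there are $a$-ends $y\in Y_i$ and $z\in Y_j$ with $(i,y)\ne(j,z)$. By the claim, we may assume that some $\varphi:Y_i\to Y_j$ sends $y$ to $z$. So $\underline{\operatorname{Hom}}(M_a,\varphi)$ sends the basis vector given by $y$ to the one given by $z$. But by hypothesis this map is zero if $i\ne j$, and a scalar if $i=j$. Both are impossible. ∎

## 5. Proof of Theorem 1

Let $F:B\text{-}\underline{\mathrm{mod}}\to A\text{-}\underline{\mathrm{mod}}$ be an equivalence. It induces a bijection between isomorphism classes of indecomposable nonprojective modules, which commutes with $\Omega$ and $\tau$ by Section 2. No simple module over $A$ or $B$ is projective, since it would also be injective and give a semisimple summand.

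**Step 1: $B$ is connected.** Otherwise, the indecomposable nonprojective $A$-modules would fall into two nonempty classes, each closed under $\Omega$, with no nonzero stable maps between the classes. Since $\operatorname{Ext}^1_A(T,T')=\underline{\operatorname{Hom}}(\Omega T,T')$ and $A$ is connected, all simple $A$-modules lie in one class. By (1), every indecomposable nonprojective module has a nonzero stable map to a simple module. So the other class is empty, a contradiction.

**Step 2: $FS$ is a string module for every simple $B$-module $S$.** Suppose that $FS$ is a band module. Then $\tau S\cong S$. For every simple $B$-module $T$, (F3) gives
$$\operatorname{Ext}^1(S,T)\cong D\underline{\operatorname{Hom}}(T,S),\qquad \operatorname{Ext}^1(T,S)\cong D\underline{\operatorname{Hom}}(S,T).$$
So the vertex $S$ of the quiver of $B$ carries one loop and meets no other arrow. By Step 1, $B\cong k[x]/(x^m)$ for some $m$. This algebra has finitely many indecomposable modules, whereas $A$ has infinitely many band modules. This is a contradiction.

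**Step 3: the walk passes from $A$ to $B$.** For each arrow $a$ of $A$, let $N_a$ be the indecomposable nonprojective $B$-module with $FN_a\cong M_a$. Then $\Omega N_a\cong N_{a^+}$. By (1), the multiplicity of a simple module $S$ in the top of $N_a$ is
$$\dim\underline{\operatorname{Hom}}_B(N_a,S)=\dim\underline{\operatorname{Hom}}_A(M_a,FS).$$

By Step 2, (1) and Schur's lemma, the modules $FS$ satisfy the hypotheses of Lemma 3(b). Hence each $N_a$ has simple top. By Lemma 3(a), each $S$ is the top of $N_a$ for exactly two indices $a$.

Fix a complete set of primitive orthogonal idempotents of $B$. The projective covers thus have the form $B\varepsilon_a\to N_a$, with each idempotent occurring exactly twice. The composite
$$B\varepsilon_{a^+}\twoheadrightarrow N_{a^+}\cong\Omega N_a\hookrightarrow B\varepsilon_a$$
is right multiplication by an element $x_a\in\varepsilon_{a^+}(\operatorname{rad}B)\varepsilon_a$. Its image is $\Omega N_a$ and its kernel is $\Omega N_{a^+}$. So the $x_a$ form a walk in $B$ whose modules are the $N_a$.

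**Step 4: conclusion.** For every indecomposable nonprojective $B$-module $Y$, (F2) and Lemma 3(a) give
$$\sum_a\dim\underline{\operatorname{Hom}}_B(N_a,Y)=\sum_a\dim\underline{\operatorname{Hom}}_A(M_a,FY)\le2.$$
For projective $Y$ the sum is zero. By Lemma 2, $B$ is special biserial. It is also connected, symmetric and different from $k$, so it is a Brauer graph algebra by (F1). ∎

The two walks have the same index set, so $A$ and $B$ have the same number of simple modules.

## 6. Extension to self-injective algebras

**Theorem 2.** *Let $A$ and $B$ be stably equivalent, connected, basic self-injective algebras, neither of radical square zero. If $A$ is special biserial, then so is $B$.*

*Proof.* Under these hypotheses a stable equivalence commutes with $\Omega$ and $\tau$ on objects [ARS, X.1.9 and X.1.12]. We show that the arrows of $A$, together with some redundant arrows lying in the socle, form a walk. Lemma 3 and Steps 2–4 then apply word for word, up to the conclusion that $B$ is special biserial.

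Write $J=\operatorname{rad}A$, and recall that the left and right socles of $A$ coincide.

*No arrow lies in the socle.* Suppose that $a:i\to j$ does. It spans the simple socle of $Ae_i$ and is not in $J^2$, so $J^2e_i=0$ and $Je_i=ka$. Likewise $e_jJ=ka$. An arrow $c$ ending at $i$ now satisfies $Jc=kac=0$, and an arrow $c$ starting at $j$ satisfies $cJ=kca=0$. So every arrow meeting $i$ or $j$ lies in the socle. Connectedness then gives $J^2=0$, a contradiction.

*The enlarged quiver.* It follows that each arrow $a$ has exactly one successor $g(a)$ with $g(a)a\ne0$, and exactly one such predecessor. So $g$ is a permutation, and at each vertex the in-degree equals the out-degree, which is 1 or 2.

If $i$ has degree 1, then $Ae_i$ is uniserial. Add a redundant arrow $z_i:i\to\nu(i)$ standing for the path that spans its socle, where $\nu$ is the Nakayama permutation. The module $e_{\nu(i)}A\cong D(Ae_i)$ is uniserial, so $\nu(i)$ also has degree 1. In the enlarged quiver, two arrows therefore start and two end at each vertex. Put $g(z_i)=z_{\nu(i)}$, and define the permutation $a\mapsto a^+$ as in Section 4.

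*Exactness.* We must show that right multiplication $Ae_{t(a)}\to Aa$ has kernel $Aa^+$. If $a=z_i$, this holds because $Aa$ is simple and $Aa^+=Je_{\nu(i)}$.

Let $a$ be an original arrow. Then $a^+a=0$, and $Aa^+$ contains the socle of $Ae_{t(a)}$. So $Ae_{t(a)}/Aa^+$ is spanned by $e_{t(a)}$ and the paths $p\notin\operatorname{soc}A$ beginning with $g(a)$. For each such $p$, some arrow $c$ has $pc\ne0$, and necessarily $c=a$. The images $a$ and $pa$ of these spanning elements generate distinct radical layers of the uniserial module $Aa$. They are therefore linearly independent, and the kernel is $Aa^+$. ∎

## References

[A] M. A. Antipov, *On invariants of stable equivalence of symmetric special biserial algebras*, Zap. Nauchn. Sem. POMI 330 (2006), 5–28; J. Math. Sci. 140 (2007), 611–621.

[AZ1] M. Antipov and A. Zvonareva, *On stably biserial algebras and the Auslander–Reiten conjecture for special biserial algebras*, Zap. Nauchn. Sem. POMI 460 (2017), 5–34; arXiv:1711.05021.

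[AZ2] M. Antipov and A. Zvonareva, *Brauer graph algebras are closed under derived equivalence*, Math. Z. 301 (2022); arXiv:1908.09645.

[AIP] S. Ariki, K. Iijima and E. Park, *Representation type of finite quiver Hecke algebras of type $A^{(1)}_\ell$ for arbitrary parameters*, Int. Math. Res. Not. (2015), 6070–6135.

[ARS] M. Auslander, I. Reiten and S. O. Smalø, *Representation Theory of Artin Algebras*, Cambridge University Press, 1995.

[BR] M. C. R. Butler and C. M. Ringel, *Auslander–Reiten sequences with few middle terms and applications to string algebras*, Comm. Algebra 15 (1987), 145–179.

[CLLX] P. Chen, N. Li, Y. Liu and B. Xing, *Brauer graph algebras are closed under stable equivalence of Morita type*, arXiv:2608.14253.

[G] J. A. Green, *Walking around the Brauer tree*, J. Austral. Math. Soc. 17 (1974), 197–213.

[GP] I. M. Gelfand and V. A. Ponomarev, *Indecomposable representations of the Lorentz group*, Russian Math. Surveys 23 (1968), no. 2, 1–58.

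[L] Y. Liu, *Summands of stable equivalences of Morita type*, Comm. Algebra 36 (2008), 3778–3782.

[LCLX] N. Li, P. Chen, Y. Liu and B. Xing, *Classification of Brauer graph algebras under stable equivalence of Morita type*, arXiv:2608.22715.

[P] Z. Pogorzały, *Algebras stably equivalent to selfinjective special biserial algebras*, Comm. Algebra 22 (1994), 1127–1160.

[R] K. W. Roggenkamp, *Biserial algebras and graphs*, in Algebras and Modules II, CMS Conf. Proc. 24 (1998), 481–496.

[S] S. Schroll, *Trivial extensions of gentle algebras and Brauer graph algebras*, J. Algebra 444 (2015), 183–200; arXiv:1405.6419.

[WW] B. Wald and J. Waschbüsch, *Tame biserial algebras*, J. Algebra 95 (1985), 480–500.
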